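# Unique C\*-norms and spectral invariance for twisted group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad proved that $L^1(G,c)$ has a unique C\*-norm if the Mackey group $G_c$ is C\*-unique, and that it is spectrally invariant in every faithful representation if $G_c$ is also symmetric. We prove uniqueness of the C\*-norm unconditionally, for every cocycle, for all elementary amenable discrete groups, all amenable torsion groups, and all groups built from these by extensions and directed unions. For amenable torsion groups, even the twisted group ring has a unique C\*-norm. For locally compact groups with an elementary amenable discrete quotient, Austad's hypothesis need only be checked over the virtually abelian subgroups of that quotient. Finally, we determine exactly when spectral invariance holds for a discrete group with a cocycle.

## 1. Introduction

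Let $G$ be a locally compact group and $c\colon G\times G\to\mathbb T$ a continuous normalized 2-cocycle. The Mackey group $G_c$ is the corresponding central extension of $G$ by $\mathbb T$.

A \*-algebra is *C\*-unique* if it has exactly one C\*-norm. A Banach \*-algebra is *symmetric* if $\operatorname{sp}(a^*a)\subseteq[0,\infty)$ for all $a$. A group is called C\*-unique or symmetric if its $L^1$-algebra is. We say that $L^1(G,c)$ is *spectrally invariant* in a \*-representation $\pi$ if $\operatorname{sp}(f)=\operatorname{sp}(\pi(f))$ for all $f$. All representations are nondegenerate.

The main theorem of Austad [2, Theorem 3.1] states:

1. If $G_c$ is C\*-unique, then $L^1(G,c)$ is C\*-unique.
2. If $G_c$ is also symmetric, then $L^1(G,c)$ is spectrally invariant in every faithful \*-representation.

### Previously known results

Groups of polynomial growth are C\*-unique [9], but some nondiscrete amenable groups are not [8]. Leung and Ng [17] asked whether every discrete amenable group is C\*-unique; see also [5]. The strongest general result I know is due to Austad and Raum [4]. It covers locally virtually polycyclic groups, and they note that their method also covers metabelian groups. Their argument allows cocycles with values in a finite subgroup of $\mathbb T$. Further examples come from groupoid models [3].

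The group ring $\mathbb C[G]$ is C\*-unique for locally finite groups [14], and for particular groups such as the lamplighter group (Ozawa) and $\mathbb Z[1/pq]\rtimes\mathbb Z^2$; see [24]. It is not C\*-unique for $\mathbb Z$ and many other amenable groups [1].

Omland [20] recently showed that a discrete group is symmetric if and only if it is FC-hypercentral. He sketches the "if" direction, following Ludwig [18], and announces a twisted generalization for a later version.

### New results

Let $\mathcal E$ be the smallest class of discrete groups that contains all abelian groups and all amenable torsion groups and is closed under extensions and directed unions. It contains every elementary amenable group [10], and so every solvable group.

A group is *micro-supported* if it acts faithfully by homeomorphisms on a nonempty Hausdorff space so that, for every nonempty open set $U$, the subgroup $G_U$ acting trivially outside $U$ is nontrivial. Amenable examples include the Basilica group [6] and the finitely generated simple groups of [15].

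**Theorem A.** *Let $G$ be a discrete amenable group and $c$ any 2-cocycle on $G$.*

1. *If $G\in\mathcal E$, or if $G$ is micro-supported, then $\ell^1(G,c)$ is C\*-unique.*
2. *If $N\trianglelefteq G$, $G/N\in\mathcal E$, and $\ell^1(N,c)$ is C\*-unique, then $\ell^1(G,c)$ is C\*-unique.*

**Theorem B.** *If $G$ is a discrete amenable torsion group, then the twisted group ring $\mathbb C[G,c]$ is C\*-unique for every $c$.*

For example, the group ring of the first Grigorchuk group has a unique C\*-norm. To my knowledge, Theorems A and B are new even for $c=1$.

**Theorem C.** *Let $G$ be an amenable locally compact group with a continuous 2-cocycle $c$. Let $N$ be an open normal subgroup with $G/N$ elementary amenable. Let $\mathcal P$ be the set of subgroups $P\supseteq N$ such that $P/N$ is finitely generated and virtually abelian.*

1. *Every nonzero closed ideal of $C^*(G,c)$ has nonzero intersection with $C^*(P,c)$ for some $P\in\mathcal P$.*
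2. *If $L^1(P,c)$ is C\*-unique for all $P\in\mathcal P$, then so is $L^1(G,c)$. If in addition $L^1(G,c)$ is symmetric, it is spectrally invariant in every faithful \*-representation.*

By [2], the uniqueness hypothesis holds if each $P_c$ is C\*-unique, and $L^1(G,c)$ is symmetric if $G_c$ is. In this form, Austad's theorem is the case $N=G$. By [9], the uniqueness hypothesis holds whenever each $P$ has polynomial growth, for instance whenever $N$ is compact.

**Theorem D.** *For a discrete group $G$ and any 2-cocycle $c$, the following are equivalent.*

- (a) *$G$ is FC-hypercentral.*
- (b) *$\ell^1(G,c)$ is symmetric.*
- (c) *$\ell^1(G,c)$ is spectrally invariant in some faithful \*-representation.*
- (d) *$\ell^1(G,c)$ is spectrally invariant in every faithful \*-representation.*

For $c=1$, the equivalence of (a) and (b) is Omland's theorem. Our proof of (b)⇒(a) adapts his method. It needs an extra ingredient because a cocycle need not descend to a quotient group.

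We do not settle the Leung–Ng question for all amenable groups.

## 2. Preliminaries

In Sections 2–5, $G$ is discrete and amenable. Write $u_g$ for the point masses, so that $u_gu_h=c(g,h)u_{gh}$ and
$$\mathbb C[G,c]\subseteq \ell^1(G,c)\subseteq C^*(G,c).$$
The C\*-norm is denoted by $\|\cdot\|$.

For amenable groups, the full and reduced twisted C\*-algebras coincide and are nuclear [16, 21]. Hence the trace $\tau(u_g)=\delta_{g,e}$ is faithful. For $H\le G$ there is an inclusion $C^*(H,c)\subseteq C^*(G,c)$ with a $\tau$-preserving conditional expectation $E_H$.

Ideals of C\*-algebras are closed and two-sided. A subset $L$ of a C\*-algebra *detects ideals* if every nonzero ideal contains a nonzero element of $L$. Every C\*-norm on $\ell^1(G,c)$ or $\mathbb C[G,c]$ comes from a quotient of $C^*(G,c)$. So each of these algebras is C\*-unique exactly when it detects ideals in $C^*(G,c)$. The same holds for $L^1(G,c)$ when $G$ is locally compact.

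A dense directed union of C\*-subalgebras always detects ideals, since a \*-homomorphism that is injective on each of them is isometric.

We use Dixmier's functional calculus [11] in the following form.

**Lemma 2.1.** *Let $H\le G$ be finitely generated and virtually abelian. If $f_1,\dots,f_m\in\mathbb C[H,c]$ are commuting self-adjoint elements and $\phi\in C^\infty(\mathbb R^m)$, then $\phi(f_1,\dots,f_m)\in\ell^1(H,c)$.*

*Proof.* Let $f=f^*\in\mathbb C[H,c]$ and $t\in\mathbb R$. Put $S=\operatorname{supp}f\cup\{e\}$ and $n=\lceil 6|t|\|f\|_1\rceil$. The unitary $\exp(itf)$ has $\ell^2$-norm one. Using Cauchy–Schwarz on $S^n$ and the exponential series outside $S^n$, we get
$$\|\exp(itf)\|_1\le |S^n|^{1/2}+\sum_{k>n}\frac{(|t|\|f\|_1)^k}{k!}\le |S^n|^{1/2}+1 .$$
This grows polynomially in $t$. We may assume that $\phi$ has compact support. The Fourier inversion integral for $\phi(f_1,\dots,f_m)$ then converges in $\ell^1(H,c)$. ∎

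## 3. A dimension argument

We use the familiar construction of states from Følner projections. The key observation is that the trace of an operator on an exactly invariant subspace does not depend on the inner product.

**Lemma 3.1.** *Let $I$ be an ideal of a unital C\*-algebra $B$, and let $V\subseteq B$ be a nonzero finite-dimensional subspace with $V\cap I=0$. There is a state $\varphi$ of $B$, vanishing on $I$, with the following property. If $w\in B$ and a subspace $V'\subseteq V$ satisfy $wV'\subseteq V'$, and left multiplication by $w$ has trace zero on $V'$, then*
$$|\varphi(w)|\le\|w\|\Big(1-\frac{\dim V'}{\dim V}\Big).$$

*Proof.* Taking finitely many copies of a faithful representation of $B/I$, we obtain a representation $\pi$ of $B$ vanishing on $I$ and a vector $\xi$ such that $v\mapsto\pi(v)\xi$ is injective on $V$. Let $p$ be the projection onto $\pi(V)\xi$, and put
$$\varphi(b)=\operatorname{Tr}(p\pi(b)p)/\dim V .$$

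Let $p'\le p$ be the projection onto $\pi(V')\xi$. The restriction of $\pi(w)$ to this space is similar to left multiplication by $w$ on $V'$. Hence $\operatorname{Tr}(p'\pi(w)p')=0$. The remaining term $\operatorname{Tr}((p-p')\pi(w)(p-p'))$ has modulus at most $\|w\|(\dim V-\dim V')$. ∎

If $q_1,\dots,q_k$ are elements of finite order in an amenable group and $\varepsilon>0$, Følner's condition gives a nonempty finite set $F$ such that
$$F_i:=\bigcap_{j\in\mathbb Z} q_i^{\,j}F\quad\text{satisfies}\quad |F_i|\ge(1-\varepsilon)|F|\qquad(1\le i\le k). \tag{1}$$
Note that $q_iF_i=F_i$.

**Proof of Theorem B.** Let $I$ be an ideal of $C^*(G,c)$ with $I\cap\mathbb C[G,c]=0$. Given $q_1,\dots,q_k\in G\setminus\{e\}$ and $\varepsilon>0$, choose $F$ as in (1). Put
$$V=\operatorname{span}\{u_g:g\in F\},\qquad V_i=\operatorname{span}\{u_g:g\in F_i\}.$$
Left multiplication by $u_{q_i}$ preserves $V_i$, and its matrix in the given basis has zero diagonal. Lemma 3.1 gives a state $\varphi$ vanishing on $I$ with $|\varphi(u_{q_i})|\le\varepsilon$ for all $i$.

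Thus $\tau$ is a weak\* limit of states vanishing on $I$. Since $\tau$ is faithful, $I=0$. ∎

## 4. Ideals and relative commutants

This section proves a C\*-analogue of the intersection theorems for group rings due to Zalesskii and others; see [23, Chapter 9].

Fix $N\trianglelefteq G$ and put
$$Q=G/N,\qquad A=C^*(N,c),\qquad B=C^*(G,c).$$
Let $\Delta$ be the subgroup of elements of $G$ having finitely many $N$-conjugates. Let $\mathcal D$ be the commutant of $\{u_n:n\in N\}$ in $\mathbb C[G,c]$, and let $D$ be its closure in $B$.

The action $n\mapsto\operatorname{Ad}u_n$ permutes the $u_g$ up to scalars. So the support of an element of $\mathcal D$ is a finite union of finite $N$-conjugacy classes, and its restriction to each class is again in $\mathcal D$. In particular, elements of $\mathcal D$ are supported in $\Delta$, and
$$\mathcal D=\bigoplus_{q\in Q}\mathcal D_q,$$
where $\mathcal D_q$ consists of the elements supported in the coset $q$.

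Let $Z$ be the closure of $\mathcal D_e$. Since $Z\subseteq A\cap D$ and $A$ commutes with $D$, the algebra $Z$ is central in both $A$ and $D$.

Let $T$ be the $\tau$-preserving conditional expectation of the twisted group von Neumann algebra onto $Z''$. On $\ell^2(G)$ it is the orthogonal projection onto the closure of $\mathcal D_e$. The decomposition into conjugacy classes shows that $T(u_g)\in\mathcal D_e$ for every $g$. Thus $T$ restricts to a faithful conditional expectation $B\to Z$, and it agrees with $E_N$ on $D$.

For $a\in A$ and $d\in D$ we have
$$\tau((ad)^*ad)=\tau\big(a^*a\,E_N(d^*d)\big)=\tau\big(T(a^*a)T(d^*d)\big).$$
Since $\tau$ and $T$ are faithful,
$$ad\ne0\iff T(a^*a)T(d^*d)\neq0\iff T(a^*a)\,d\ne0\iff a\,T(d^*d)\ne0. \tag{2}$$

**Lemma 4.1.** *Every nonzero ideal $I$ of $B$ contains a nonzero product $ad$ with $a\in A$ and $d\in D$.*

*Proof.* Let $C=C^*(A,D)$, and suppose that $I\cap C=0$. Then $\tau|_C$ extends to a state of $B$ vanishing on $I$. These extensions form a compact convex set that is invariant under $\operatorname{Ad}u_n$ for $n\in N$. As $N$ is amenable, there is an invariant extension $\varphi$. We show that $\varphi=\tau$.

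If $g\in\Delta$, the elements $u_nu_gu_n^*$ lie in a finite-dimensional subspace of $\mathbb C[G,c]$. Their average $d$ under an invariant mean on $N$ belongs to $\mathcal D$. Hence
$$\varphi(u_g)=\varphi(d)=\tau(d)=\tau(u_g).$$

If $g\notin\Delta$, choose $n_1,\dots,n_m\in N$ such that the $n_jgn_j^{-1}$ are distinct, and put $w_j=u_{n_j}u_gu_{n_j}^*$. For $i\ne j$, the element $w_i^*w_j$ is a multiple of $u_n$ for some $n\in N\setminus\{e\}$. So $\varphi(w_i^*w_j)=0$, and Cauchy–Schwarz gives
$$|\varphi(u_g)|^2=\Big|\varphi\Big(\frac1m\sum_jw_j\Big)\Big|^2\le\frac1m .$$
As $m$ is arbitrary, $\varphi(u_g)=0=\tau(u_g)$.

Thus $\tau$ vanishes on $I$, which is impossible. Therefore $I\cap C\ne0$.

Since $A$ is nuclear, multiplication extends to a surjective \*-homomorphism $\mu\colon A\otimes_{\min}D\to C$. When one factor is exact, every ideal of a minimal tensor product is the closed span of the elementary tensors it contains [7, Propositions 2.16 and 2.17]. The ideal $\mu^{-1}(I\cap C)$ is not contained in $\ker\mu$, so it contains an elementary tensor outside $\ker\mu$. ∎

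**Proposition 4.2.** *If $L_A\subseteq A$ detects ideals in $A$ and $L_D\subseteq D$ detects ideals in $D$, then $\{ad:a\in L_A,\ d\in L_D\}$ detects ideals in $B$.*

*Proof.* Let $I$ be a nonzero ideal of $B$, and take $0\ne ad\in I$ as in Lemma 4.1. Put $z=T(a^*a)$. By (2), $zd\ne0$. So the ideal of $D$ generated by $zd$ contains a nonzero $d'\in L_D$. Since $a$ commutes with $D$, we have $ad'\in I$.

As $z$ is central, $d'\in\overline{zD}$. Hence $zd'=0$ would imply $d'^*d'=0$. So $zd'\ne0$, and (2) gives $ad'\ne0$.

Apply the same argument to $ad'$ with the roles of $A$ and $D$ exchanged. It gives $a'\in L_A$ with $0\ne a'd'\in I$. ∎

## 5. Proof of Theorem A

We keep the notation of Section 4 and look for summable elements in the ideals of $D$.

**Lemma 5.1.** *A finitely generated subgroup $H\le\Delta$ whose image in $Q$ is virtually cyclic (possibly finite) is virtually abelian.*

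*Proof.* The centralizer $C_N(H)$ has finite index in $N$. So $H_1=H\cap C_N(H)$ is central in $H$ and has finite index in $H\cap N$. Choose $h\in H$ whose image generates a finite-index subgroup of $H/(H\cap N)$. Then $\langle H_1,h\rangle$ is abelian and has finite index in $H$. ∎

**Proposition 5.2.** *Suppose $Q$ is virtually cyclic. Every nonzero ideal $K$ of $D$ contains a nonzero element of $\ell^1(H,c)$, for some finitely generated virtually abelian subgroup $H\le\Delta$ normalized by $N$.*

*Proof.* Choose a positive $y\in K$ of norm one and $f=f^*\in\mathcal D$ with $\|f-y\|<1/3$. Then $\|f\|>2/3$, while the image of $f$ in $D/K$ has norm less than $1/3$.

Let $\phi$ be smooth, equal to $0$ on $[-1/3,1/3]$, and equal to $1$ outside $(-2/3,2/3)$. Then $0\ne\phi(f)\in K$. The group $H=\langle\operatorname{supp}f\rangle$ lies in $\Delta$ and is normalized by $N$. Lemmas 5.1 and 2.1 finish the proof. ∎

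The next result is a version of Theorem B over the central subalgebra $Z$.

**Proposition 5.3.** *If $Q$ is a torsion group, then $D\cap\ell^1(G,c)$ detects ideals in $D$.*

*Proof.* Write $Z=C(X)$. Let $Z^\infty$ consist of the smooth functions of finitely many self-adjoint elements of $\mathcal D_e$. By Lemmas 5.1 and 2.1, $Z^\infty\subseteq\ell^1(N,c)$. Since $\mathcal D_e$ separates the points of $X$, every nonempty open subset of $X$ supports a nonzero element of $Z^\infty$.

Let $K$ be an ideal of $D$ with $K\cap\ell^1(G,c)=0$, and fix $x\in X$.

**Claim.** Given $d_i\in\mathcal D_{q_i}$ with $q_i\ne e$ for $1\le i\le k$, there is a state $\varphi$ of $D$ with
$$\varphi(K)=0,\qquad \varphi|_Z=\operatorname{ev}_x,\qquad \varphi(d_i)=0\quad(1\le i\le k).$$

By compactness, the claim implies that $\operatorname{ev}_x\circ T$ vanishes on $K$. As $x$ is arbitrary and $T$ is faithful, it follows that $K=0$. It remains to prove the claim.

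*Step 1: normalization.* If $(d_i^*d_i)(x)=0$, every state extending $\operatorname{ev}_x$ vanishes on $d_i$. We discard these indices.

Let $n_i\ge2$ be the order of $q_i$, and put $z_i=d_i^{n_i}\in\mathcal D_e$. Since $d_i^*d_i$ is central, $z_i^*z_i=(d_i^*d_i)^{n_i}$. Thus $z_i(x)\ne0$. Choose a smooth function on $\mathbb C$ that agrees near $z_i(x)$ with a branch of $\zeta^{-1/n_i}$. Applying it to $z_i$ gives an element $r_i\in Z^\infty$ with $r_i(x)\neq0$.

Put $v_i=r_id_i$. All the functions $v_i^{n_i}\in Z$ equal $1$ on some neighbourhood $U$ of $x$.

*Step 2: a central extension.* Fix $0<\varepsilon<1$ and a nonzero $h\in Z^\infty$ supported in $U$. Put
$$\bar D=D/\{d:hd=0\}.$$
The map $\iota\colon\bar D\to D$ given by $\iota(\bar d)=hd$ is an injective map of left $D$-modules.

In $\bar D$ we have $\bar v_i^{\,n_i}=1$. So the products of the $\bar v_i$ form a group $\Lambda$. For $\lambda\in\Lambda$, the element $\iota(\lambda)$ is nonzero, lies in $\ell^1(G,c)$, and is supported in a single coset of $N$. Call that coset $\deg\lambda$.

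Then $\deg\colon\Lambda\to Q$ is a homomorphism with $\deg\bar v_i=q_i$. Its kernel $\Lambda_0$ lies in the image of $Z$, so it is central.

*Step 3: almost invariant subspaces.* Choose $F$ and $F_i$ as in (1), inside the amenable group $\deg\Lambda$. For $q\in F$, choose $t_q\in\Lambda$ of degree $q$. Let $R_i$ be a set of representatives for the $\langle q_i\rangle$-orbits in $F_i$.

There is a finite set $\Gamma\subseteq\Lambda_0$ containing $1$ such that
$$\bar v_i^{\,j}t_q\in\Gamma\, t_{q_i^jq}\qquad(1\le i\le k,\ q\in R_i,\ 0\le j<n_i).$$
Put $W_m=\operatorname{span}\Gamma^m$. The elements of $\Gamma$ commute, so $\dim W_m\le(m+1)^{|\Gamma|}$. We can therefore choose $m$ with $\dim W_m\ge(1-\varepsilon)\dim W_{m+1}$. Define
$$V=\bigoplus_{q\in F}W_{m+1}t_q,\qquad V_i=\bigoplus_{q\in R_i}\ \bigoplus_{j=0}^{n_i-1}W_m\,\bar v_i^{\,j}t_q\subseteq V .$$
The sums are direct because $\iota$ maps their summands to functions supported in distinct cosets. Hence
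$$\dim V_i=|F_i|\dim W_m\ge(1-\varepsilon)^2\dim V.$$
Multiplication by $\bar v_i$ permutes the summands of $V_i$ and fixes none of them. So it preserves $V_i$ and has trace zero there.

*Step 4: the state.* Since $\iota(V)\subseteq\ell^1(G,c)$, we have $\iota(V)\cap K=0$. Lemma 3.1 gives a state $\varphi$ of $D$ vanishing on $K$, with $|\varphi(v_i)|\le2\varepsilon\|v_i\|$. If $z\in Z$ and $zh=0$, then $z\,\iota(V)=0$, so the same lemma gives $\varphi(z)=0$.

The $v_i$ do not depend on $h$ or $\varepsilon$. Let $\varepsilon\to0$, take $h$ supported in smaller and smaller neighbourhoods of $x$, and pass to a weak\* cluster point $\varphi$. This state vanishes on $K$, on each $v_i$, and on every $z\in Z$ that vanishes near $x$.

Thus $\varphi|_Z=\operatorname{ev}_x$, and $Z$ lies in the multiplicative domain of $\varphi$. So $0=\varphi(v_i)=r_i(x)\varphi(d_i)$, which proves the claim. ∎

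**Proof of Theorem A.** Call an amenable group $Q$ *admissible* if C\*-uniqueness passes from $\ell^1(N,c)$ to $\ell^1(G,c)$ whenever $G$ is amenable and $G/N\cong Q$. By Propositions 4.2, 5.2 and 5.3, cyclic groups and amenable torsion groups are admissible.

Admissible groups are closed under extensions: apply the definition twice. They are also closed under directed unions: take preimages in $G$ and use that dense directed unions of C\*-subalgebras detect ideals. It follows that all abelian groups, and then all groups in $\mathcal E$, are admissible. This proves part 2. Taking $N=\{e\}$ proves part 1 for $G\in\mathcal E$.

Now let $G$ be micro-supported, and let $s_1,\dots,s_k\ne e$. The underlying space has no isolated points. We can therefore choose nonempty open sets $U_i$ such that the $2k$ sets $U_i$ and $s_iU_i$ are pairwise disjoint.

Each $G_{U_i}$ is nonabelian. Indeed, a nontrivial element of $G_{U_i}$ moves some nonempty open $U'\subseteq U_i$ off itself, and then commutes with no nontrivial element of $G_{U'}$. Choose $e\ne g_i\in[G_{U_i},G_{U_i}]$, and put
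$$a_i=u_{g_i},\qquad b_i=u_{s_i}a_iu_{s_i}^*.$$

If $g$ centralizes a subgroup $H$, then $h\mapsto u_gu_hu_g^*u_h^*$ is a character of $H$, and so is trivial on $[H,H]$. Hence the $2k$ unitaries $a_i,b_i$ commute. They are independent with respect to $\tau$, because the corresponding cyclic subgroups generate their direct product.

Since $\tau(a_i)=0$, the spectrum of $a_i$ has at least two points. Choose smooth real functions $\phi_i,\psi_i$ on $\mathbb T$ with disjoint supports, neither identically zero on that spectrum. The element
$$y=\prod_i\phi_i(a_i)\psi_i(b_i)$$
is self-adjoint, lies in $\ell^1(G,c)$, and is nonzero by independence. Moreover $yu_{s_i}y=0$, because
$$\psi_i(b_i)u_{s_i}\phi_i(a_i)=\psi_i(b_i)\phi_i(b_i)u_{s_i}=0.$$

Suppose $I$ is an ideal with $I\cap\ell^1(G,c)=0$. Then some state $\varphi$ vanishing on $I$ has $\varphi(y^2)>0$. The state $b\mapsto\varphi(yby)/\varphi(y^2)$ vanishes on $I$ and on all the $u_{s_i}$. As before, $\tau$ is a limit of states vanishing on $I$, so $I=0$. ∎

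The same induction gives the discrete case of Theorem C.

**Proposition 5.4.** *If $G$ is elementary amenable, every nonzero ideal of $C^*(G,c)$ has nonzero intersection with $C^*(P,c)$ for some finitely generated virtually abelian $P\le G$.*

*Proof.* The stated property passes to directed unions. Elementary amenable groups are generated from finite and cyclic groups by extensions and directed unions [10]. Arguing with admissible quotients as above, it suffices to pass the property from $N$ to $G$ when $G/N$ is finite or cyclic.

By Propositions 4.2 and 5.2, a nonzero ideal then contains a nonzero product $ad$ with $a\in C^*(P,c)$ and $d\in\ell^1(H,c)$. Here $P\le N$ and $H\le\Delta$ are finitely generated and virtually abelian, and $N$ normalizes $H$. So $PH$ is a finitely generated group, and $ad\in C^*(PH,c)$.

Choose abelian finite-index subgroups $P_0\le P\cap C_N(H)$ and $H_0\le H$. Then $P_0H_0$ is abelian and has finite index in $PH$. ∎

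## 6. Proof of Theorem C

We reduce to Proposition 5.4 by a form of Mackey's little group construction.

Put $Q=G/N$, and represent $B=C^*(G,c)$ faithfully on $L^2(G)$ by the twisted regular representation. For $q\in Q$, let $B_q$ be the closure of the $L^1$-functions supported in the coset $q$. These spaces have dense span, and
$$B_qB_r\subseteq B_{qr},\qquad B_q^*=B_{q^{-1}}.$$
Put $A=B_e$. If $e_q$ is the projection onto $L^2(q)$, then $E(b)=\sum_qe_qbe_q$ is a faithful conditional expectation $B\to A$. It vanishes on $B_q$ for $q\ne e$.

For $L\le Q$, let $B_L$ be the closed span of the $B_q$ with $q\in L$. By amenability, $B_{P/N}=C^*(P,c)$ for $P\in\mathcal P$.

Suppose an ideal $I$ of $B$ satisfies $I\cap B_L=0$ for every finitely generated virtually abelian $L\le Q$. We show that $\omega\circ E$ vanishes on $I$ for each pure state $\omega$ of $A$. This gives $E(I)=0$, and hence $I=0$.

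Let $p\in A^{**}\subseteq B^{**}$ be the support projection of $\omega$, so that $pA^{**}p=\mathbb Cp$. For $b,b'\in B_q$, both $b^*pb'$ and $bpb'^*$ lie in $A^{**}$. Therefore
$$y^*y'\in\mathbb Cp\quad\text{and}\quad yy'^*\in\mathbb Cp\qquad(y,y'\in pB_qp).$$
So $pB_qp$ is either zero or spanned by a unitary $w_q$ of $pB^{**}p$. Take $w_e=p$, and let $H=\{q:pB_qp\ne0\}$.

For $q,r\in H$, the product $w_qw_r$ lies in the weak\* closure of $pB_{qr}p$. That space has dimension at most one, so it is already closed. Also $w_q^*\in pB_{q^{-1}}p$. Thus $H$ is a subgroup of $Q$, and $w_qw_r=\sigma(q,r)w_{qr}$ for a 2-cocycle $\sigma$ on $H$.

Let $z\in B^{**}$ be the central projection with $I^{**}=(1-z)B^{**}$. There is a \*-homomorphism
$$\theta\colon C^*(H,\sigma)\to B^{**},\qquad\theta(u_q)=zw_q.$$
We claim that it is injective.

Let $L\le H$ be finitely generated and virtually abelian. Since $I\cap B_L=0$, the state $\omega\circ E|_{B_L}$ extends to a state $\varphi$ of $B$ vanishing on $I$. Its normal extension satisfies $\varphi(z)=\varphi(p)=1$. Hence
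$$\varphi(zpbp)=\varphi(b)=0\qquad(b\in B_q,\ q\in L\setminus\{e\}).$$
So $\varphi\circ\theta$ is the faithful canonical trace on $C^*(L,\sigma)$, and $\theta$ is injective on this subalgebra. The group $H$ is elementary amenable, so Proposition 5.4 proves the claim.

The map $b\mapsto zpbp$ sends $B$ into the closed range of $\theta$ and vanishes on $I$. Checking on each $B_q$, we find
$$\omega(E(b))=\tau\big(\theta^{-1}(zpbp)\big)\qquad(b\in B).$$
Thus $\omega\circ E$ vanishes on $I$. This proves part 1.

For part 2, a nonzero ideal of $B$ meets some $C^*(P,c)$ in a nonzero ideal. By hypothesis, this contains a nonzero element of $L^1(P,c)\subseteq L^1(G,c)$. So $L^1(G,c)$ is C\*-unique, and each of its faithful \*-representations extends faithfully to $B$. The last assertion follows because a symmetric Banach \*-algebra is spectrally invariant in its enveloping C\*-algebra [22, §11.4]. ∎

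## 7. Proof of Theorem D

The FC-centre of a group consists of the elements with finite conjugacy class. Its finitely generated subgroups are virtually abelian. Define $N_0=\{e\}$, let $N_{\alpha+1}/N_\alpha$ be the FC-centre of $G/N_\alpha$, and take unions at limit ordinals.

The group $G$ is *FC-hypercentral* if this series reaches $G$. In that case $G$ is elementary amenable. Otherwise, $G$ has a nontrivial ICC quotient, that is, one in which every nontrivial conjugacy class is infinite.

The implications (d)⇒(c)⇒(b) are immediate. Below, $f_q$ denotes the restriction of $f\in\ell^1(G,c)$ to a coset $q$.

### (a) implies (d)

For $N\trianglelefteq G$, define the norm
$$\|f\|_N=\sum_{q\in G/N}\|f_q\|\le\|f\|_1.$$
Let $r(f)$ be the spectral radius in $\ell^1(G,c)$. We prove by transfinite induction that
$$r(f)\le\|f\|_{N_\alpha}\qquad\text{for all }f\in\ell^1(G,c). \tag{3}$$

This is clear for $\alpha=0$. If $\alpha$ is a limit ordinal, then $\|f\|_{N_\beta}\to\|f\|_{N_\alpha}$ as $\beta\uparrow\alpha$. Indeed, equality holds eventually for finitely supported $f$, and all these norms are dominated by $\|\cdot\|_1$. This gives the limit step.

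For the successor step, put $N=N_\alpha$ and $M=N_{\alpha+1}$. Given $\delta>0$, write $f=f'+f''$ with $f'$ finitely supported and $\|f''\|_1<\delta$. Split $f'$ along the cosets of $M$, and split $f''$ into multiples of point masses. This gives a series $f=\sum_jy_j$, absolutely convergent in $\ell^1$, with
$$\sum_j\|y_j\|\le\|f\|_M+2\delta .$$

There is a finite set $S\subseteq M/N$, containing $e$ and invariant under conjugation by $G/N$, such that the image of each $\operatorname{supp}y_j$ lies in a translate of $S$. A product $y=y_{j_1}\cdots y_{j_n}$ is therefore supported on at most $|S^n|$ cosets of $N$. For $q=Ng$ we have $y_q=E_N(yu_g^*)u_g$, so $\|y_q\|\le\|y\|$. It follows that
$$r(f)^n=r(f^n)\le\|f^n\|_N\le|S^n|\,(\|f\|_M+2\delta)^n .$$
The group $\langle S\rangle$ is virtually abelian, so $|S^n|^{1/n}\to1$. Letting $n\to\infty$ and then $\delta\to0$ completes the induction.

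For $N_\alpha=G$, inequality (3) says that $r(f)\le\|f\|$. If $f$ is invertible in $C^*(G,c)$, choose $h\in\ell^1(G,c)$ with $\|1-fh\|<1$ and $\|1-hf\|<1$. Then $fh$ and $hf$ are invertible in $\ell^1(G,c)$, and hence so is $f$. Spectra in $\ell^1(G,c)$ and $C^*(G,c)$ therefore agree.

By Theorem A, every faithful \*-representation of $\ell^1(G,c)$ extends faithfully to $C^*(G,c)$. This proves (d).

### (b) implies (a)

We need a variant of the super-switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi [13].

**Lemma 7.1.** *Let $Q$ be a nontrivial ICC group and let $S\subseteq Q$ be finite. There is $t\in Q$ such that the $2|S|^2$ elements $qt^{\pm1}r$, with $q,r\in S$, are distinct and lie outside $S$.*

*Proof.* We may assume that $e\in S=S^{-1}$. Put $Y=S^3$. It suffices to arrange that
$$t\notin Y,\qquad tyt^{-1}\notin Y\ \ (y\in Y\setminus\{e\}),\qquad tyt\notin Y\ \ (y\in Y). \tag{4}$$

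Call a set *small* if it is covered by finitely many cosets of infinite-index subgroups. By Neumann's lemma [19], $Q$ is not small. Finite sets are small. For $y\ne e$, the sets $\{t:tyt^{-1}=x\}$ and $\{t:t^2=y\}$ are small, because each lies in a coset of the centralizer of $y$.

The equation $tyt=x$ is equivalent to $(ty)^2=xy$. So outside some small set $\Sigma$, condition (4) can fail only if $(ty)^2=e$ for some $y\in Y$.

Choose distinct $g_0,\dots,g_{|Y|}\in Q$. Avoiding a small set, choose $h$ such that $g_ih\notin\Sigma$ for every $i$ and
$$(hy)g_ig_j^{-1}(hy)^{-1}\ne g_i^{-1}g_j\qquad(i\ne j,\ y\in Y). \tag{5}$$
The equation $(g_ihy)^2=e$ means that $(hy)g_i(hy)=g_i^{-1}$. For fixed $y$, condition (5) shows that this holds for at most one $i$. Hence some $t=g_ih$ satisfies (4). ∎

Suppose that $Q=G/N$ is a nontrivial ICC group. We do not assume that $G$ is amenable. Omland [20] increases the $\ell^1$-norm of a resolvent by small perturbations. Here products may cancel inside cosets of $N$, so we replace the norm by a sum of minimum moduli.

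Using the twisted regular representation on $\ell^2(G)$, put
$$m(f)=\inf_{\|\xi\|_2=1}\|f\xi\|_2,\qquad\Phi(f)=\sum_{q\in Q}m(f_q).$$
Then $m(fh)\ge m(f)m(h)$ and $|\Phi(f)-\Phi(h)|\le\|f-h\|_1$. We claim that for $R\in\ell^1(G,c)$ and $\varepsilon>0$,
$$\sup_{b=b^*,\ \|b\|_1\le1}\Phi(R-\varepsilon RbR)\ \ge\ \Phi(R)+\varepsilon\Phi(R)^2. \tag{6}$$

Both sides are continuous in $R$, so we may assume that $R$ has finite support. Let $S$ be the image of its support in $Q$. Choose $t$ by Lemma 7.1, lift it to $g\in G$, and take $b=(u_g+u_g^*)/2$. The elements $R_q$ and $-\frac\varepsilon2R_qu_g^{\pm1}R_r$, for $q,r\in S$, are supported in distinct cosets, and their sum is $R-\varepsilon RbR$. Supermultiplicativity of $m$ now gives (6).

Assume that $\ell^1(G,c)$ is symmetric. Then $R(a)=(a-i)^{-1}$ exists for every self-adjoint $a$. The function $\Psi(a)=\Phi(R(a))$ is continuous, and $\Psi(0)=1$. So
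$$\mathcal M=\{a=a^*:\Psi(a)\ge1\}$$
is a nonempty complete metric space. Ekeland's variational principle [12], applied to the positive continuous function $1/\Psi$, gives $a\in\mathcal M$ with
$$\frac1{\Psi(a')}\ge\frac1{\Psi(a)}-\frac12\|a'-a\|_1\qquad(a'\in\mathcal M). \tag{7}$$

Uniformly for self-adjoint $b$ with $\|b\|_1\le1$, we have
$$R(a+\varepsilon b)=R(a)-\varepsilon R(a)bR(a)+O(\varepsilon^2).$$
By (6), we can choose such elements $b_\varepsilon$ with
$$\Psi(a+\varepsilon b_\varepsilon)\ge\Psi(a)+\varepsilon\Psi(a)^2-O(\varepsilon^2).$$
For small $\varepsilon$, it follows that $a+\varepsilon b_\varepsilon\in\mathcal M$ and
$$\frac1{\Psi(a+\varepsilon b_\varepsilon)}\le\frac1{\Psi(a)}-\varepsilon+O(\varepsilon^2).$$
This contradicts (7). Thus (b) implies (a). ∎
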